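\documentclass[twocolumn,prl,aps]{revtex4-2}
\usepackage{amsmath}

\begin{document}
\title{Convergent strong-coupling expansion for low-temperature and
       ground-state properties of the Anderson lattice-model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linked-cluster expansion in $1/N$ is constructed for the $U\to\infty$
periodic SU($N$) Anderson model with the local constraint kept exactly.
It is proven to converge for large $N$, uniformly in the system size and
for any strength of the hybridisation. The proof covers the Kondo
insulator down to and including $T=0$, and the $d$-dimensional metal for
$N^{-2/(d+1)}\lesssim T\lesssim T_K/\ln N$. In any finite dimension the
error of the Local Approximation is shown to be of second order in the
expansion parameter. For a class of metals it is also proven that no
chemical potential for the auxiliary particles can replace the
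constraint at $T=0$.
\end{abstract}
\maketitle

The Heavy-Fermion state of the periodic Anderson model forms below the
Kondo temperature $T_K$, where perturbation theory in the hybridisation
has to be resummed. Cumulant and resolvent expansions
\cite{hub66,grekei81,kur85,gre87} respect the exclusion of double
occupancy, and imaginary chemical potentials or additional Fermions give
exact diagram rules at $T>0$ \cite{popfed88,kis01,prosvi11}, but neither
comes with a bound on the remainder. Large-$N$ theories
\cite{col83,rnd84,millee87,bic87,ono89} supply a formal small parameter,
which by power counting also suppresses intersite correlations. A recent
loop expansion is controlled order by order in the local-moment regime
\cite{vitber26}. Rigorous expansions for quantum lattice models reach
$T=0$ \cite{bku96,dff96}, but need the quantum terms to be small against
the classical excitation energies. Brinckmann \cite{bri96}, in an
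approach related to that of Ref.~\cite{kro92}, obtained a Feynman-type
expansion at $T=0$ by fixing the Slave-Boson charge on average only,
assuming a unique ground state. He found that its self-consistent order
$(1/N)^1$ is equivalent to the Local Approximation. Below, a $1/N$-expansion
with the exact constraint is proven to converge far below $T_K$, the
Local Approximation is compared with the exact solution, and the
assumption of Ref.~\cite{bri96} is shown to fail for a class of metals.

We consider $N_L=L^d$ sites $R_\mu$ with periodic boundary conditions and
$H=\sum_{k,m}\varepsilon_k c^\dagger_{km}c_{km}+\sum_\mu h_\mu$, where
\begin{equation}\label{eq-ham}
 h_\mu=\sum_{m=1}^N\Big[\varepsilon^f s^\dagger_{\mu m}s_{\mu m}
 +\frac{s^\dagger_{\mu m}b_\mu\psi_{\mu m}+h.c.}{\sqrt N}\Big]
\end{equation}
and $\psi_{\mu m}=N_L^{-1/2}\sum_kV_ke^{ikR_\mu}c_{km}$. Unless stated
otherwise, the charges
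$Q_\mu=b^\dagger_\mu b_\mu+\sum_ms^\dagger_{\mu m}s_{\mu m}$ are strictly
equal to one, so that $X^{m0}_\mu=s^\dagger_{\mu m}b_\mu$ is a Hubbard
operator. The functions $\varepsilon_k$ and $V_k$ are smooth, periodic and
independent of $N$. The Fermi level is at zero, $k_B=1$, and $\int_k$ is
the normalised Brillouin-zone integral. Two cases are treated. In the
{\em gapped} case $V_k=0$ whenever $|\varepsilon_k|<\delta$, for some
$\delta>0$. This includes the SU($N$) Kondo insulator, where the whole bare
band lies below the Fermi level. In the {\em metallic} case we only
require the density of states $\rho(\varepsilon)$ to be bounded near
$\varepsilon=0$.

The scales of the problem are those of the $N=\infty$ singlet
\cite{gunsch83},
\begin{align}
 T_K-\varepsilon^f&=\int_{\varepsilon_k<0}\frac{|V_k|^2}{T_K-\varepsilon_k}\;,
 \qquad E=\varepsilon^f-T_K\;,\label{eq-tk}\\
 \frac1z&=1+\int_{\varepsilon_k<0}\frac{|V_k|^2}{(T_K-\varepsilon_k)^2}\;.
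 \label{eq-z}
\end{align}
We assume that Eq.(\ref{eq-tk}) has a solution $T_K>0$. This is automatic
if the density of states weighted by $|V_k|^2$ is continuous and positive
at the Fermi level. No smallness of $V_k$ or $\varepsilon^f$ is needed.

Write $x=(R,\tau)$ and $\int dx=\sum_R\int_0^\beta d\tau$, and let
$\|\cdot\|_1$ and $\|\cdot\|_\infty$ be the corresponding norms. The
quantities of interest are
\begin{equation}
 \Omega=-\frac{T}{N_L}\ln\frac{Z}{Z_c}\;,\quad
 F(x)=-\langle{\cal T}X^{0m}(x)X^{m0}(0)\rangle\;,
\end{equation}
where $Z_c$ is the partition function of the free band. The band enters
through the free propagator
$\Delta(x)=-\langle{\cal T}\psi_m(x)\psi_m^\dagger(0)\rangle_c$, with
Fourier transform $\Delta_k=|V_k|^2/(i\omega_l-\varepsilon_k)$. For
$0<\ell<\beta$ we split its local part into the value at $T=0$,
$L=\infty$ and a remainder,
\begin{equation}\label{eq-split}
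 \Delta(0,-\ell)=\Delta_0(\ell)+\Delta_1(\ell)\;,\quad
 \Delta_0(\ell)=\int_{\varepsilon_k<0}\!\!|V_k|^2e^{\varepsilon_k\ell}\;.
\end{equation}
In a fixed unit of energy define
\begin{gather}
 A=\max(1,\|\Delta\|_1)\;,\qquad y=Ne^{-\beta T_K/2}\;,\nonumber\\
 \eta=\int_0^\beta d\ell\;e^{-T_K\ell/2}\,|\Delta_1(\ell)|\;.
\end{gather}
Let $B$ be a bound on $|\Delta|$ and $\Delta_0$, for instance
$\max_k|V_k|^2$. By $c$ and $C$ we denote small and large positive
constants which depend only on $T_K$ and $B$. Note that
$1/z\le1+B/T_K^2$. The main result is the following.

{\bf(A)} {\em If $\eta$, $y$ and $A/N$ are at most $c$, then $\Omega$ and
$F$ are the values at $\kappa=1/N$ of functions analytic in the disc
$|\kappa|\le c/A$. In this disc $\|F\|_1\le C$, and for all $k$ and
$\omega_l$}
\begin{equation}\label{eq-main}
 |\Omega-E|+\Big|F_k(i\omega_l)-\frac{z}{i\omega_l-T_K}\Big|
 \le C\,(\eta+y+|\kappa|A)\;.
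\end{equation}
In the continuation the weight $Ne^{-\beta\varepsilon^f}$ of a site which
is occupied at all times is held fixed. Its effect is $O(y)$ and
disappears at $T=0$. By Cauchy's estimate, for $N\ge2A/c$ the series in
$1/N$ truncated after order $j$ has an error of at most
$C(A/cN)^{j+1}$, whatever the system size. The leading terms in
Eq.(\ref{eq-main}) are the familiar ones \cite{gunsch83,bic87}. What is
new is the convergence on the lattice.

We first determine the range of (A). The kernel $\Delta(R,-\tau)$ is the
Fourier transform of
$u_\tau(k)=|V_k|^2n_F(\varepsilon_k)e^{\varepsilon_k\tau}$, with the Fermi
function $n_F$. On the finite lattice it is the periodised kernel of the
infinite one, so it suffices to bound $A$ for $L=\infty$. The
Cauchy--Schwarz inequality with weight $(1+|R|/l)^{-d}$ and Parseval's
identity give, for any $l\ge1$,
\begin{equation}\label{eq-sob}
 \sum_R|\Delta(R,-\tau)|\le{\rm const}\sum_{j=0}^{d}
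 l^{d/2-j}\,\|\nabla^ju_\tau\|_{L^2}\;.
\end{equation}
Here and below `const' may depend on the band, but not on $T$, $L$ or
$N$. Put $\bar\tau=\min(\tau,\beta-\tau)$ and let $\beta\ge1$. Then
$n_F(\varepsilon)e^{\varepsilon\tau}\le e^{-|\varepsilon|\bar\tau}$, and each
derivative costs at most a factor ${\rm const}\,\beta$. In the metal
therefore
$\|\nabla^ju_\tau\|_{L^2}\le{\rm const}\,\beta^j(1+\bar\tau)^{-1/2}$, and we
choose $l=\beta$. In the gapped case the derivatives of $n_F$ are bounded
uniformly in $\beta$ on the support of $V_k$. Those of $u_\tau$ are then at
most ${\rm const}\,e^{-\delta\bar\tau/2}$, and we choose $l=1$. Integration
over $\tau$ yields
\begin{equation}\label{eq-A}
 A\le\begin{cases}{\rm const}&\text{(gapped)}\;,\\
 {\rm const}\;\beta^{(d+1)/2}&\text{(metallic)}\;.\end{cases}
\end{equation}
For $L=\infty$ we also have
$|\Delta_1(\ell)|\le\int_k|V_k|^2e^{-|\varepsilon_k|(\beta-\ell)}$, whence
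$\eta\le{\rm const}\,T$. The finite-size part of $\eta$ vanishes for
$L\to\infty$, in the gapped case uniformly in $T$. For large $N$ and $L$,
(A) thus applies to the metal in the range
\begin{equation}\label{eq-range}
 {\rm const}\;N^{-2/(d+1)}\le T\le\frac{T_K}{2\ln(N/c)}\;.
\end{equation}
In the gapped case there is no lower limit on $T$, and the disc can be
chosen independent of $T$ and $L$. By Montel's theorem every limit of
$\Omega$ and $F_k$ for $T\to0$, $L\to\infty$ is analytic inside the same
disc and obeys the same bounds. In particular, the ground-state energy of
the Kondo insulator is a convergent power series in $1/N$.

The proof of (A) starts from the segment form of the hybridisation
expansion \cite{wer06}. On the time circle of each site the $f$-level is
occupied during non-overlapping intervals, called segments. Segment $j$
starts at $x_j$ and has length $\ell_j<\beta$. Wick's theorem for the band
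gives a determinant of the $\Delta(x_i-x_j-\ell_j)$ for each spin $m$.
Every segment carries a factor $1/N$, and the spin sum gives $N$ for every
cycle of a permutation. Hence
\begin{multline}\label{eq-Z}
 \frac{Z}{Z_c}=\sum_{n\ge0}\frac1{n!}\int'\prod_{j=1}^n
 dx_j\,d\ell_j\,e^{-\varepsilon^f\ell_j}\;
 (1+Ne^{-\beta\varepsilon^f})^{n_0}\\
 \times\sum_{\sigma}(-\kappa)^{n-|\sigma|}
 \prod_{j=1}^n\Delta(x_{\sigma(j)}-x_j-\ell_j)\;.
\end{multline}
The prime forbids overlaps, $n_0$ counts the sites without segments, and
$|\sigma|$ counts the cycles of the permutation $\sigma$, which we call
loops. End times are not reduced modulo $\beta$. The antiperiodicity of
$\Delta$ then supplies the sign of a segment that passes $\tau=0$.

The $n_\mu\ge1$ segments on a site have phase volume
$2\beta^{2n_\mu}/(2n_\mu)!$, and $n!\le N_L^n\prod_\mu n_\mu!$. At fixed
$\beta$ and $L$ the series (\ref{eq-Z}) therefore converges absolutely for
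every complex $\kappa$ and every bounded antiperiodic kernel. We use it as
the definition of $Z$ in that generality, and (A) will be proven for all
such kernels and all $N_L\ge1$. Since the band contributes the action
$\kappa\sum_m\iint X^{m0}\Delta X^{0m}$, the Green's function follows from
\begin{equation}\label{eq-var}
 \partial_s\Omega[\Delta+sg]\big|_{s=0}={\rm tr}(gF)
 \equiv\int dx\,g(x)F(-x)\;.
\end{equation}

A loop of $n$ segments carries $(-\kappa)^{n-1}$, so only loops of a
single segment are not small. We split their weight according to
Eq.(\ref{eq-split}). Segments with weight $\Delta_0$ are called passive,
and all other segments active. The passive segments in a gap of length
$\tau$ between two active ones sum to
$D(\tau)=\langle0|e^{-\tau{\cal H}}|0\rangle$. Here ${\cal H}$ couples a state
$|0\rangle$ of energy zero by $V_k$ to states of energy
$\varepsilon^f-\varepsilon_k$ with $\varepsilon_k<0$, and the passive segments
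are the terms of its Dyson series. The only spectrum of ${\cal H}$ below
$\varepsilon^f$ is the eigenvalue $E$, which has weight $z$ in $|0\rangle$.
Thus
\begin{equation}\label{eq-D}
 D(\tau)=e^{-E\tau}[z+r(\tau)]\;,\quad
 0\le r(\tau)\le(1-z)e^{-T_K\tau}\;.
\end{equation}
We take out a factor $e^{-\beta E}$ for each site. An active segment then
has weight $e^{-T_K\ell}$, and a gap has weight $z+r(\tau)$. A site without
active segments has weight
\begin{multline}
 1+y_0=Ne^{-\beta T_K}+z+r(\beta)\\
 +\int_0^\beta d\ell\;\ell\,e^{-T_K\ell}\Delta_0(\ell)\,[z+r(\beta-\ell)]\;,
\end{multline}
where the integral accounts for a passive segment covering $\tau=0$.
Eq.(\ref{eq-z}) states that
$z[1+\int_0^\infty d\ell\,\ell e^{-T_K\ell}\Delta_0(\ell)]=1$. With
Eq.(\ref{eq-D}) this gives $|y_0|\le[N+C(1+\beta^2)]e^{-\beta T_K}$, and so
\begin{equation}\label{eq-y0}
 |y_0|\,e^{t\beta}\le Cy\;,\qquad t=T_K/4\;.
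\end{equation}

Next we multiply out the factors $z+r$. A site with active segments has
as many gaps as active segments. We may therefore give each active
segment a factor $z$ and regard a gap either as open, with weight one, or
as covered by a {\em bridge}, with weight $r(\tau)/z$. A polymer $\gamma$ is
a set of active segments connected through loops and bridges. It has
$n(\gamma)$ segments, and its support, of length $|\gamma|$, is the union of
its segments and bridges. The term $y_0$ is represented by a further
polymer, the ring, which covers the whole circle of one site. It is
assigned $n=1$, and an arbitrary point of it counts as a segment start.
The weights factorise over polymers, and the only condition between
different polymers is that their supports are disjoint. Thus
\begin{equation}
 Z/Z_c=e^{-\beta EN_L}\,\Xi\;,
\end{equation}
where $\Xi$ is the partition function of a hard-core gas with a complex
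activity measure $w(d\gamma)$. Space-time polymers of this kind are used
in Refs.~\cite{bku96,dff96} around classical ground states. Here the
reference state contains the passive segments to all orders.

We apply the Koteck\'y--Preiss criterion \cite{kotpre86} in the form of
Theorem~1 of Ref.~\cite{uel04}. If a function $a\ge0$ satisfies
$\int|w|(d\gamma)e^{a(\gamma)}<\infty$ and
\begin{equation}\label{eq-kp}
 \int_{\gamma'\cap\gamma\ne\emptyset}|w|(d\gamma')\,e^{a(\gamma')}\le a(\gamma)
 \quad\text{for all }\gamma\;,
\end{equation}
then $\Xi\ne0$, the linked-cluster series for $\ln\Xi$ converges absolutely,
and $|\ln\Xi|\le\int|w|(d\gamma)e^{a(\gamma)}$. We choose
$a(\gamma)=n(\gamma)+t|\gamma|$ and define
\begin{equation}
 P=\frac1{\beta N_L}\int_{\text{no rings}}|w|(d\gamma)\;
 n(\gamma)\,e^{n(\gamma)+2t|\gamma|}\;.
\end{equation}
If $\gamma'$ meets $\gamma$, then either $\gamma'$ covers one of the
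$n(\gamma)$ segment starts of $\gamma$, or $\gamma'$ is not a ring and one of
its segments starts inside $\gamma$. By translation invariance and
$|\gamma'|\le e^{t|\gamma'|}/t$, the left side of Eq.(\ref{eq-kp}) is at most
\begin{equation}
 n(\gamma)\,\big(P/t+|y_0|e^{1+t\beta}\big)+|\gamma|\,P\;.
\end{equation}
The criterion thus holds if $P\le t/2$ and $y\le c$.

The quantity $P$ is a sum over polymers with one distinguished segment
starting at $x=0$. In each polymer we select bridges which join the loops
into a spanning tree, rooted at the loop of that segment. A bridge outside
the tree is determined by the segment it follows, since it must end at the
next segment on that site. By Eq.(\ref{eq-D}), summing over the presence of
these bridges gives at most $1+(1-z)/z=1/z$ per segment, which cancels the
factor $z$.

We now drop all non-overlap conditions and integrate, starting from the
leaves. Including the exponential in $P$, the length of a tree bridge
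gives at most $q=2/(zT_K)$. A loop of one segment gives $e\eta$. In a loop of
$n\ge2$ segments one end of one segment is fixed by the parent bridge or by
the root. The positions of the other $n-1$ segments are integrated with
$n-1$ lines $\Delta$, giving $A^{n-1}$. The remaining line is bounded by $B$,
and each length gives at most $p=2e/T_K$. Finally, a subtree may be attached
at either end of each segment. The sum $S_h$ over trees with at most $h$
generations therefore obeys $S_0=0$ and
\begin{equation}\label{eq-tree}
 S_{h+1}\le e\eta\,U_h+B\sum_{n\ge2}(pU_h)^n(|\kappa|A)^{n-1}\;,
\end{equation}
with $U_h=(1+qS_h)^2$. If $qS_h\le1$ and $8p|\kappa|A\le1$, the right side is
at most $4e\eta+32p^2B|\kappa|A$. For small $c$ this is below both $1/q$ and
$t/2$, and induction on $h$ gives
\begin{equation}
 P\le4e\eta+32p^2B\,|\kappa|A\le t/2\;.
\end{equation}
Hence $Z$ has no zero in the disc, so $\Omega$ and $F$ are analytic there.
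Moreover $|\Omega-E|\le P+T|y_0|e^{1+t\beta}$, which is the first part of
Eq.(\ref{eq-main}), because $y\le c$ implies $T\le C$.

For the Green's function take any $g$ with $\|g\|_\infty\le1$ in
Eq.(\ref{eq-var}). In each loop keep only the terms of order zero and one in
$s$, which does not change the derivative at $s=0$. Loops containing $g$
count as active. In such a loop we let $g$ be the line that is bounded by its
supremum, so that $\|g\|_1$ never enters. The right side of
Eq.(\ref{eq-tree}) acquires the additional term
\begin{equation}
 |s|\sum_{n\ge1}n\,(pU_h)^n(|\kappa|A)^{n-1}\le16p|s|\;.
\end{equation}
Therefore $\ln\Xi/(\beta N_L)$ is analytic and bounded for $|s|\le c$.
Cauchy's estimate gives $|{\rm tr}(gF)|\le C$ for all such $g$, that is
$\|F\|_1\le C$.

To identify the leading term, multiply $\kappa$, $\Delta_1$ and $y_0$ in the
polymer weights by a common complex factor. The bounds persist as long as
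its modulus is below a fixed multiple of $(\eta+y+|\kappa|A)^{-1}$. By
Schwarz's lemma, $F$ is within $C(\eta+y+|\kappa|A)$, in the norm
$\|\cdot\|_1$, of its value for a vanishing factor. That value comes from a
single segment closed by $g$ and equals
$-\delta_{R,0}\,e^{-T_K\tau}[z+r(\beta-\tau)]$. Its Fourier transform is
$z/(i\omega_l-T_K)+O(y)$, which completes the proof of (A).

We turn to the Local Approximation, or dynamical mean-field theory
\cite{kur85,metvol89,geo96}. From here on products of kernels are
convolutions, and `loc' denotes the part with $R=0$. The exact
conduction-electron self energy is $\Sigma^c_k=\kappa|V_k|^2M_k$, where
\begin{equation}\label{eq-M}
 M_k=F_k/(1+\kappa\Delta_kF_k)\;.
\end{equation}
Let $F'=F_{\rm imp}[\Delta']$ be the Green's function of Eq.(\ref{eq-Z}) for
one site with kernel $\Delta'(\tau)$. The approximation replaces $M_k$ by
$M'=F'/(1+\kappa\Delta'F')$. With $\Lambda=\Delta-\delta_{R,0}\Delta'$ this means
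$F^{\rm LA}=F'(1-\kappa\Lambda F')^{-1}$. The self-consistency condition
$F^{\rm LA}_{\rm loc}=F'$ is imposed in the form
$[\Lambda(1-\kappa F'\Lambda)^{-1}]_{\rm loc}=0$, or
\begin{equation}\label{eq-sc}
 \xi\equiv\Delta'-\Delta_{\rm loc}
 =\kappa\,\big[\Lambda F'\Lambda\,(1-\kappa F'\Lambda)^{-1}\big]_{\rm loc}\;.
\end{equation}
For $V_k=V$ it equates the local conduction propagators of lattice and
impurity, as in Ref.~\cite{bri96}. The impurity is solved exactly.

{\bf(B)} {\em Under the conditions of (A), with a smaller $c$,
Eq.(\ref{eq-sc}) has exactly one solution in a fixed neighbourhood of
$\xi=0$. For this solution}
\begin{equation}\label{eq-LA}
 \|F-F^{\rm LA}\|_1+\sup_{k,\omega_l}|M_k-M'|\le C\,(A/N)^2\;.
\end{equation}
In the gapped case the error is thus $O(N^{-2})$ down to $T=0$. In the metal
it is $O(N^{-2}T^{-d-1})$ throughout the range (\ref{eq-range}). The dimension
$d$ is arbitrary.

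To prove this we use the norm $\|\xi\|=\|\xi\|_\infty+\|\xi\|_1/A$ and a ball
$\|\xi\|<\xi_0\le1$, where $\xi_0$ depends only on $T_K$ and $B$. Within the
ball the parameters of the impurity are at most $2A$, $B+1$ and
$\eta+2\xi_0/T_K$. For small $\xi_0$ and $c$, (A) shows that $F'$ is analytic in
$\kappa$ and $\xi$, with $\|F'\|_1\le C$. Young's inequality then bounds the
right side of Eq.(\ref{eq-sc}) by $C|\kappa|A$ in $\|\cdot\|_\infty$ and by
$C|\kappa|A^2$ in $\|\cdot\|_1$. This analytic map therefore sends the ball
into the ball of radius $C|\kappa|A$. By Cauchy's estimate it is a contraction
for $\|\xi\|\le\xi_0/2$ when $|\kappa|A\le c$. Its unique fixed point is a
uniform limit of iterates and hence analytic in $\kappa$. Consequently
$F-F^{\rm LA}$ is analytic in the disc, with norm at most $C$.

It remains to compare the first two Taylor coefficients, which may be done
at fixed $\beta$ and $L$. At $\kappa=0$ the sites in Eq.(\ref{eq-Z}) decouple.
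Denote their Green's function by $F_0$, and the intersite part of $\Delta$ by
$\widetilde\Delta$. The term linear in $\kappa$ contains exactly one loop of two
segments. If both lie on the same site, the term belongs to the impurity.
Otherwise each is inserted into an independent site, and by
Eq.(\ref{eq-var}) each insertion has weight $-F_0(\ell)$. Thus
\begin{equation}\label{eq-first}
 \Omega=\Omega_{\rm imp}[\Delta_{\rm loc}]
 +\frac\kappa2\,{\rm tr}(F_0\widetilde\Delta F_0\widetilde\Delta)+O(\kappa^2)\;.
\end{equation}
Variation of $\widetilde\Delta$ shows that the intersite part of $F$ is
$\kappa F_0\widetilde\Delta F_0+O(\kappa^2)$. Variation of $\Delta_{\rm loc}$ also
acts on $F_0$. The derivative of $F_0$ is a second derivative of
$\Omega_{\rm imp}$ at $\kappa=0$ and is therefore symmetric, so that
\begin{equation}
 F_{\rm loc}=F_{\rm imp}\big[\Delta_{\rm loc}
 +\kappa\,[\widetilde\Delta F_0\widetilde\Delta]_{\rm loc}\big]+O(\kappa^2)\;.
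\end{equation}
Both expressions agree to this order with $F^{\rm LA}$, as Eq.(\ref{eq-sc})
shows. Hence $F-F^{\rm LA}$ has a double zero at $\kappa=0$, and Schwarz's lemma
bounds it by $C(|\kappa|A)^2$. The bound on $M_k-M'$ follows from
Eq.(\ref{eq-M}), which also expresses $M'$ through $F^{\rm LA}_k$. Both
denominators exceed $1/2$ in modulus. This proves (B).

The gapped case also fixes the leading term of the metallic ground-state
energy $\Omega_0=\lim_{T\to0}\Omega$. Replace $V_k$ by
$V_k\chi(\varepsilon_k/\delta)$, where $0\le\chi\le1$ is smooth, vanishes on
$[-1,1]$ and equals one outside $[-2,2]$. For $Q_\mu=1$ the hybridisation in
$h_\mu$ connects only the empty with the occupied states, and its norm is at
most $v=(N_L^{-1}\sum_k|V_k|^2)^{1/2}$. Applied to the removed part, this shows
that $\Omega_0$ changes by at most ${\rm const}\sqrt\delta$ for large $L$,
independently of $N$. The modified model is gapped, and its $E$ tends to the
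original one for $\delta\to0$. Using (A) at fixed $\delta$ and letting
$\delta\to0$ last, we find
\begin{equation}\label{eq-e0}
 \lim_{N\to\infty}\;\limsup_{L\to\infty}\;|\Omega_0-E|=0\;.
\end{equation}

This allows a test of the averaged constraint. We now admit all values of
the $Q_\mu$ and consider $K=H-\lambda\sum_\mu Q_\mu$. The construction of
Ref.~\cite{bri96} needs a $\lambda(T)$ for which
$\langle(Q_\mu-1)^2\rangle\to0$ as $T\to0$. The possibility that this fails is
noted there, and unphysical ground states are known for pseudo-Fermions on
small spin clusters \cite{sch22}. Let $V_k=V\ne0$, let $\rho$ be continuous and
positive at the Fermi level, and put
\begin{equation}\label{eq-I}
 I=\int_{-\infty}^0d\varepsilon\;
 \frac{\rho(\varepsilon)-\rho(0)}{(T_K-\varepsilon)^3}\;.
\end{equation}

{\bf(C)} {\em If $I<0$, there is a $g_0>0$ with the following property. For all
sufficiently large $N$, all $L\ge L_0(N)$ and every real $\lambda$, the lowest
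state with all $Q_\mu=1$ lies at least $g_0N_L$ above the bottom of the
spectrum of $K$.}

The weight of the physical sector then vanishes for $T\to0$, however
$\lambda(T)$ is chosen. The condition $I<0$ holds for {\em all} $V$ and
$\varepsilon^f$ if $\rho(\varepsilon)\le\rho(0)$ below the Fermi level. An example
is the nearest-neighbour square lattice at any filling below one half. It also
holds deep in the Kondo regime whenever $\rho'(0)>0$, since
$I\simeq-\rho'(0)/2T_K$ for $T_K\to0$.

For the proof we measure energies per site from the free Fermi sea. The
physical sector has energy $\Omega_0-\lambda$, and the sector with all
$Q_\mu=0$ has energy zero. As a third competitor take a coherent state with
$\langle b_\mu\rangle=\phi\sqrt N$, multiplied by the Slater determinant which
minimises $K$ at $\lambda=E$. This is the usual Mean-Field state
\cite{col83,millee87}, used here only as a variational state in the enlarged
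Fock space. At $\lambda=E$ the $s$-level lies at $T_K>0$, and the upper band is
empty. For $L\to\infty$ the energy is $NW$, with
\begin{equation}
 W=-E\phi^2+\int d\varepsilon\,\rho(\varepsilon)
 \big[\min(E_-,0)-\min(\varepsilon,0)\big]\;.
\end{equation}
Here $E_-$ is the lower root of
$(E_--\varepsilon)(E_--T_K)=\alpha\equiv|V|^2\phi^2$. For $\varepsilon<0$ we have,
uniformly,
\begin{equation}
 E_-=\varepsilon-\frac{\alpha}{T_K-\varepsilon}
 +\frac{\alpha^2}{(T_K-\varepsilon)^3}+O(\alpha^3)\;.
\end{equation}
By Eq.(\ref{eq-tk}) the term linear in $\alpha$ cancels $-E\phi^2$. For
$\varepsilon>0$ the root is negative only if $\varepsilon<\alpha/T_K$, where it
equals $\varepsilon-\alpha/T_K+O(\alpha^2)$. These states contribute
$-\rho(0)\alpha^2/2T_K^2+o(\alpha^2)$. Together this gives
$W=I\alpha^2+o(\alpha^2)$, so a small $\phi$, independent of $N$, makes $W$
negative.

The trial state has charge $\nu N$ per site, with $\phi^2\le\nu\le1+\phi^2$. At
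any other $\lambda$ and for large $L$ its energy is therefore at most
$-\frac34N|W|-(\lambda-E)\nu N$. Set $g_0=|W|/[4(1+\phi^2)]$. By
Eq.(\ref{eq-e0}) we may take $N$ and $L$ so large that $\Omega_0\ge E-g_0$ and
$\nu N\ge1$. If $\lambda\le E-2g_0$, the physical sector lies at least $g_0$
above the empty one. If $\lambda\ge E-2g_0$, it lies above the trial state by
at least
\begin{equation}
 \tfrac34N|W|+(\lambda-E)(\nu N-1)-g_0\ge\tfrac14N|W|+g_0\;.
\end{equation}
This proves (C).

At $T=0$ the defect can be removed by one additional two-particle vertex, for
any $N$ and any band. Similar penalty terms are used for spin models
\cite{baereu17}. On a site with charge $Q$, the Cauchy--Schwarz inequality in
$m$ bounds the transition from $n$ to $n+1$ $s$-Fermions in
Eq.(\ref{eq-ham}) by $v\sqrt{(n+1)(Q-n)}\le v(Q+1)/2$. Hence
$\|h_\mu\|\le(|\varepsilon^f|+2v)Q$, where $h_\mu=0$ for $Q=0$. Deleting $h_\mu$
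on any set of sites cannot lower the physical ground-state energy, since those
sites may be left empty. As $Q\le2(Q-1)^2$ for $Q\ne1$, every ground state of
$H+u\sum_\mu(Q_\mu-1)^2$ is physical once $u>2|\varepsilon^f|+4v$.

In conclusion, the $1/N$-expansion of the $U\to\infty$ Anderson lattice has
been shown to converge in the Kondo-screened regime, with the exact constraint
and without any assumption on the uniqueness of the ground state. The relation
between order $(1/N)^1$ and the Local Approximation becomes an error bound
against the exact Green's function. A chemical potential alone is in general
not able to select the physical ground state. For the metal at $T=0$ we have
obtained only the leading energy, Eq.(\ref{eq-e0}), and convergence below the
range (\ref{eq-range}) remains open. The constants have not been optimised, so
no claim is made for the small values of $N$ found in real compounds.

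\end{document}
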